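# Bounds on relative modular Hamiltonians by least squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chialastri, Minz and Sanders bound relative modular Hamiltonians and relative entropies by the modular Hamiltonian of a reference vector on a larger or smaller algebra. We show that their four inequalities are instances of one inequality, and prove it by completing a scalar square and making one substitution. The proof uses only the definition of the modular operator and the spectral theorem. It also applies to non-standard vectors. In an independent last section we answer the authors' question about which states their theorem covers, for inclusions of factors with properly infinite relative commutant.

## 1. The theorem and its known proofs

### Conventions

Let $R$ be a von Neumann algebra on $\mathcal H$. A vector is *standard* for $R$ if it is cyclic for both $R$ and $R'$. Unitaries in $R$ or in $R'$ preserve this property.

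For standard $\Phi,\Psi$, let $S$ be the closure of $a\Psi\mapsto a^*\Phi$, $a\in R$. Put $\Delta=\Delta_{\Phi,\Psi}=S^*S$ and $K_{\Phi,\Psi}=-\log\Delta$. The definition says that

$$
R\Psi\text{ is a core for }\Delta^{1/2},\qquad \|\Delta^{1/2}a\Psi\|=\|a^*\Phi\|. \tag{1}
$$

For a self-adjoint operator $K$ with positive and negative parts $K_\pm$, and any $\xi\in\mathcal H$, write

$$K[\xi]=K_+[\xi]-K_-[\xi],$$

where $K_\pm[\xi]\in[0,\infty]$ are the spectral expectation values. We set $\infty-\infty=+\infty$, and write $K\le L$ if $K[\xi]\le L[\xi]$ for **every** $\xi$. This includes the usual meaning, that $\langle\xi,K\xi\rangle\le\langle\xi,L\xi\rangle$ whenever both sides are defined.

Araki's relative entropy [Ar] is $H(\Psi,\Phi)=K_{\Phi,\Psi}[\Psi]$. We abbreviate $K_\Omega=K_{\Omega,\Omega}$. A superscript $(i)$ refers to the algebra $R_i$.

The main theorem of [CMS, §2.1] is the following.

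**Theorem A (Chialastri–Minz–Sanders).** *Let $R_1\subset R_2$ be von Neumann algebras on $\mathcal H$, and let $u,v\in R_2$ and $u',v'\in R_1'$ be unitaries.*

*(i) If $u\Omega$ and $v\Omega$ are standard for both algebras, then*

$$
K^{(1)}_{u'u\Omega,\,v'v\Omega}\le v'u\,K^{(2)}_\Omega\,u^*v'^*,
\qquad
H^{(1)}(v'v\Omega,u'u\Omega)\le K^{(2)}_\Omega[u^*v\Omega].
$$

*(ii) If $u'\Omega$ and $v'\Omega$ are standard for both algebras, then*

$$
K^{(2)}_{uu'\Omega,\,vv'\Omega}\ge uv'\,K^{(1)}_\Omega\,v'^*u^*,
\qquad
H^{(2)}(vv'\Omega,uu'\Omega)\ge K^{(1)}_\Omega[v'^*u^*vv'\Omega].
$$

### The known route

The proof in [CMS] combines three results in four chains of inequalities.

1. **Covariance.** Two lemmas describe how the modular data change under unitaries in $R$ and $R'$.
2. **Comparison of modular operators.** The inclusion of Tomita operators is converted into an inequality between inverses or resolvents. [CMS] use the isometry $(\Delta^{(2)})^{1/2}(\Delta^{(1)})^{-1/2}$ and its adjoint. The simplest version I know is the graph-projection argument in Witten's review [Wi, §3]. For a single state there is also a proof by the three-lines theorem [Lo, §2.2].
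3. **Operator monotonicity of the logarithm.** [CMS] cite this result. It is needed for unbounded operators whose logarithms are not semibounded, a case treated in [Ne, Appendix A] and [Lo, Proposition 2.2].

Kosaki's variational formula [Ko] gives a shorter route to monotonicity of relative entropy. However, it computes $K_{\Phi,\Psi}[\xi]$ only at $\xi=\Psi$, whereas Theorem A concerns all $\xi$.

### What is new

We prove Theorem A without using any of results 1–3. The two halves of the theorem turn out to be the following statement, read in opposite directions.

**Theorem B.** *Let $R_1\subset R_2$ and $u,v,u',v'$ be as in Theorem A. For $i=1,2$, let $\Phi_i,\Psi_i$ be standard for $R_i$, with*

$$\Phi_2=uu'\Phi_1,\qquad \Psi_2=vv'\Psi_1 .$$

*Then*

$$
K^{(1)}_{\Phi_1,\Psi_1}[\xi]\le K^{(2)}_{\Phi_2,\Psi_2}[uv'\xi]
\qquad\text{for all }\xi\in\mathcal H. \tag{2}
$$

The method is the variational one of Pusz–Woronowicz [PW] and Kosaki [Ko], applied to an arbitrary vector. The infimum below is a quadratic form of Peetre's $K$-functional [BL], and its evaluation and the scalar integrals for the logarithm are classical. The contribution is the reduction of the whole theorem to one substitution in this infimum. Section 2 proves everything that is used.

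## 2. The proof

For $s>0$ and $\xi\in\mathcal H$, consider the least-squares problem

$$
m(s,\xi)=\inf_{a\in R}\Big(\|\xi-a\Psi\|^2+s\,\|a^*\Phi\|^2\Big)\in\big[0,\|\xi\|^2\big].
$$

**Lemma.** *For every $\xi\in\mathcal H$,*

$$
K_{\Phi,\Psi}[\xi]=\int_1^\infty\big(\|\xi\|^2-m(s,\xi)\big)\frac{ds}{s}-\int_0^1 m(s,\xi)\,\frac{ds}{s}. \tag{3}
$$

*Proof.* Realise $\Delta$ as multiplication by a function $\lambda>0$ on a space $L^2(\nu)$. By (1),

$$m(s,\xi)=\inf_{\eta\in D(\Delta^{1/2})}\int\big(|\xi-\eta|^2+s\lambda|\eta|^2\big)\,d\nu .$$

The integrand equals

$$\frac{s\lambda}{1+s\lambda}\,|\xi|^2+(1+s\lambda)\Big|\eta-\frac{\xi}{1+s\lambda}\Big|^2,$$

and $\xi/(1+s\lambda)\in D(\Delta^{1/2})$. Hence

$$m(s,\xi)=\int\frac{s\lambda}{1+s\lambda}\,|\xi|^2\,d\nu. \tag{4}$$

By Tonelli's theorem, the two integrals in (3) are

$$\int\log(1+\lambda^{-1})\,|\xi|^2d\nu\qquad\text{and}\qquad\int\log(1+\lambda)\,|\xi|^2d\nu .$$

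They exceed $K_+[\xi]$ and $K_-[\xi]$, respectively, by the same finite number $\int\log(1+\min\{\lambda,\lambda^{-1}\})\,|\xi|^2d\nu$. ∎

*Proof of Theorem B.* Given $a\in R_1$, put $b=uav^*\in R_2$. Since $u'$ and $v'$ commute with $R_1$,

$$b\Psi_2=uv'\,a\Psi_1,\qquad b^*\Phi_2=vu'\,a^*\Phi_1. \tag{5}$$

Therefore $\|uv'\xi-b\Psi_2\|=\|\xi-a\Psi_1\|$ and $\|b^*\Phi_2\|=\|a^*\Phi_1\|$. Taking the infimum over $a$ gives

$$m^{(2)}(s,uv'\xi)\le m^{(1)}(s,\xi). \tag{6}$$

The right side of (3) is a decreasing function of $m$, and $\|uv'\xi\|=\|\xi\|$. This proves (2). ∎

*Proof of Theorem A.* For (ii), apply Theorem B with $\Phi_1=\Psi_1=\Omega$.

For (i), apply it to the unitaries $u^*,v^*,u'^*,v'^*$, with $\Phi_1=u'u\Omega$ and $\Psi_1=v'v\Omega$. Then $\Phi_2=\Psi_2=\Omega$.

In both cases $\Phi_i,\Psi_i$ are standard for $R_i$, because they arise from the given standard vectors by unitaries in $R_i$ or $R_i'$. This proves the two operator inequalities. Evaluating them at $v'v\Omega$ in (i) and at $vv'\Omega$ in (ii) gives the entropy inequalities. ∎

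## 3. What the proof saves, and what else it gives

The only analytic step is the Lemma, an identity for a single multiplication operator. The two algebras meet only in (5), which involves bounded operators. No product or adjoint of unbounded operators has to be computed, and no modular conjugation appears.

The facts about $K$ from which [CMS] deduce their theorem now follow from Theorem B. Taking all four unitaries equal to $1$ gives monotonicity of $K$ in the algebra. Taking $R_1=R_2$ and applying (2) in both directions gives their covariance formula for $K$.

Three further conclusions follow from the same computation.

**Domains.** Inequality (6) compares the two integrals in (3) separately. With the notation of Theorem B,

$$K^{(2)}_+[uv'\xi]<\infty\ \Rightarrow\ K^{(1)}_+[\xi]<\infty,
\qquad
K^{(1)}_-[\xi]<\infty\ \Rightarrow\ K^{(2)}_-[uv'\xi]<\infty .$$

In particular, if the entropy in (ii) is finite, its lower bound is defined without any convention about $\infty-\infty$.

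**Modular operators.** By (4) and monotone convergence, $\Delta[\xi]=\sup_{s>0}m(s,\xi)/s$. So (6) gives $\Delta^{(2)}[uv'\xi]\le\Delta^{(1)}[\xi]$. This contains both inequalities in the remark following the theorem in [CMS].

**Non-standard vectors.** Let $\Phi,\Psi$ be arbitrary, and let $e\in R$ be the projection onto $\overline{R'\Psi}$. The usual definition [Ar; AM, Appendix C] takes $S$ to be the closure of

$$a\Psi+\zeta\mapsto ea^*\Phi\qquad(a\in R,\ \zeta\perp R\Psi).$$

One puts $\Delta=S^*S$ and $-\log0=+\infty$.

The Lemma remains true for $\xi\in\overline{R\Psi}$. Indeed, the infimum over $D(\Delta^{1/2})$ in its proof is now

$$\inf_{a,\zeta}\Big(\|\xi-a\Psi\|^2+\|\zeta\|^2+s\|ea^*\Phi\|^2\Big).$$

Here $\zeta=0$ is optimal. The projection $e$ may be dropped, because $ae\Psi=a\Psi$, $(ae)^*\Phi=ea^*\Phi$ and $\|ea^*\Phi\|\le\|a^*\Phi\|$. So the infimum is $m(s,\xi)$, and the scalar computation is unchanged.

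By (5), $uv'$ maps $\overline{R_1\Psi_1}$ into $\overline{R_2\Psi_2}$. Thus (2) holds for arbitrary $\Phi_1,\Psi_1$ and all $\xi\in\overline{R_1\Psi_1}$. In particular:

- The entropy bound in (i) needs no standardness assumption.
- The operator bound in (i) needs only that $v\Omega$ is cyclic for $R_1$.
- Both bounds in (ii) need only that $\Omega$ is cyclic for $R_1$.

## 4. Complement: which states are covered

This section is not part of the proof of Theorem A.

[CMS] ask whether their theorem applies to every pair of standard states. They obtain a dense set of pairs for type III$_1$ factors from the Connes–Størmer theorem [CS]. Theorem B reduces the question, for the upper and the lower bound alike, to solving $\Psi_2=vv'\Psi_1$.

**Theorem C.** *Let $R_1\subset R_2$ act on a separable Hilbert space. Suppose that at least one of them is a factor and that $R_1'\cap R_2$ is properly infinite. If $\Psi_i$ is a standard unit vector for $R_i$, $i=1,2$, then $\Psi_2=vv'\Psi_1$ for some unitaries $v\in R_2$ and $v'\in R_1'$.*

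The intermediate vector $v'\Psi_1=v^*\Psi_2$ is then standard for both algebras. So, for these inclusions and for unit vectors, Theorem A(i) covers every $R_1$-standard pair with any $R_2$-standard reference vector. Likewise, Theorem A(ii) covers every $R_2$-standard pair with any $R_1$-standard reference vector.

The counterexample in [CMS, §2.2] has trivial relative commutant and is consistent with this. Our proof is non-constructive, and it does not assert that the resulting upper bound is finite.

We use Sakai's Radon–Nikodym theorem [Sa]: *if $0\le\varphi\le\psi$ are normal functionals on a von Neumann algebra, then $\varphi=\psi(h\,\cdot\,h)$ for some $h$ in the algebra with $0\le h\le1$.* Step 1 below is a form of the known $W^*$-independence property [FS]. The use of Baire category to find cyclic vectors goes back to Dixmier and Maréchal [DM].

*Proof.* Put $A=R_1$, $B=R_2'$ and $C=A'\cap B'$. Write $\omega_\zeta=\langle\zeta,\cdot\,\zeta\rangle$, and call $(\omega_\zeta|_A,\omega_\zeta|_B)$ the *marginals* of $\zeta$.

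Since $C$ is properly infinite, it contains a unital copy of $B(\ell^2)$ as a von Neumann subalgebra. Hence it contains a sequence of isometries $s_j$ with orthogonal ranges. For any such isometries, the marginals of $\sum_js_j\xi_j$ are the sums of the marginals of the $\xi_j$.

It also contains isometries $c_n,d_n$ with $d_n^*c_n=0$ and $c_n\to1$ strongly: in $B(\ell^2)$, let $c_n$ fix the first $n$ basis vectors and have range of infinite codimension. Then $c_n^*\to1$ and $d_n^*=d_n^*(1-c_n)\to0$ strongly.

**Step 1.** *Any normal positive functionals $\varphi$ on $A$ and $\psi$ on $B$ with $\varphi(1)=\psi(1)$ are the marginals of a vector.*

Suppose they are nonzero, with supports $p$ and $q$. These projections lie in a factor and its commutant, so $pq\ne0$. Choose $0\ne\eta\in pq\mathcal H$. Sakai's theorem gives positive contractions $h\in pAp$ and $k\in qBq$ with

$$\varphi=(\varphi+\omega_\eta)(h\,\cdot\,h),\qquad \psi=(\psi+\omega_\eta)(k\,\cdot\,k).$$

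Since $\varphi$ is faithful on $pAp$, the operator $h$ is injective on $p\mathcal H$. Similarly $k$ is injective on $q\mathcal H$. Thus $hk\eta$ is a nonzero vector whose marginals are at most $(\varphi,\psi)$.

By Zorn's lemma, choose a maximal set of nonzero vectors $\xi_j$ whose marginals sum to at most $(\varphi,\psi)$. This set is countable. The two remainders take the same value at $1$, so both vanish by maximality and the preceding paragraph. The required vector is $\sum_js_j\xi_j$.

**Step 2.** Put $\alpha=\omega_{\Psi_1}|_A$ and $\beta=\omega_{\Psi_2}|_B$. The set $X$ of vectors with marginals $(\alpha,\beta)$ is closed, and it is nonempty by Step 1. *For each $\eta\in\mathcal H$ and $\varepsilon>0$, the relatively open set*

$$\{\zeta\in X:\operatorname{dist}(\eta,B\zeta)<\varepsilon\}$$

*is dense in $X$.*

Whenever $\omega_\zeta|_B\le\beta$, the map $b\Psi_2\mapsto b\zeta$, $b\in B$, extends to a contraction $T_\zeta\in B'$. For $\zeta\in X$ it is an isometry onto $\overline{B\zeta}$.

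Fix $\zeta\in X$, put $t=T_\zeta$, and define

$$x_n=tc_n^*+(1-tt^*)d_n^*\in B',\qquad \zeta_n=x_n\Psi_2 .$$

Then $x_nx_n^*=1$ and $\zeta_n\to\zeta$. We now correct the marginals of $\zeta_n$.

Let $\tau_n$ be the positive part of $\omega_{\zeta_n}|_A-\alpha$, so that $\|\tau_n\|\to0$. Choose positive contractions $h_n\in A$ with $\alpha=(\alpha+\tau_n)(h_n\cdot h_n)$. Then

$$\|(1-h_n)\Psi_1\|^2\le\alpha(1-h_n^2)=\tau_n(h_n^2)\to0 .$$

Since $\Psi_1$ is cyclic for $A'$, it follows that $h_n\to1$ strongly.

The $A$-marginal of $h_n\zeta_n$ is at most $\alpha$, by the choice of $h_n$. Its $B$-marginal is at most $\beta$, because $h_nx_n$ is a contraction in $B'$. By Step 1, the two deficits are the marginals of a vector $\theta_n$, and $\|\theta_n\|^2=1-\|h_n\zeta_n\|^2\to0$. Hence

$$\zeta_n':=c_nh_n\zeta_n+d_n\theta_n\in X,\qquad \zeta_n'\to\zeta .$$

We have $T_{\zeta_n'}=c_nh_nx_n+d_nT_{\theta_n}$, since both sides lie in $B'$ and agree on $\Psi_2$. As $x_n^*$ is an isometry,

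$$\|T_{\zeta_n'}^*\eta\|\ge\|h_nc_n^*\eta\|-\|d_n^*\eta\|\longrightarrow\|\eta\| .$$

Therefore $\operatorname{dist}(\eta,B\zeta_n')^2=\|\eta\|^2-\|T_{\zeta_n'}^*\eta\|^2\to0$, which proves density.

**Step 3.** Step 2 also holds with $(A,\Psi_1)$ and $(B,\Psi_2)$ interchanged. Let $\eta$ run through a countable dense set and $\varepsilon$ through the positive rationals. Baire's theorem gives $\zeta\in X$ that is cyclic for both $A$ and $B$.

Then $v=T_\zeta^*$ is a unitary in $B'=R_2$, and $a\Psi_1\mapsto a\zeta$ defines a unitary $v'\in A'=R_1'$. They satisfy $vv'\Psi_1=v\zeta=\Psi_2$. ∎
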